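\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{mainconj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\xx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\ki}{\mathfrak{i}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\bz}{\mathbf{Z}}
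\newcommand{\bq}{\mathbf{Q}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\bh}{\mathbf{H}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\ep}{\epsilon}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sh}[1]{\langle #1\rangle}

\title{\bf On the Poincar\'e polynomials of the fundamental domains of affine Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For split elements of $\mathfrak{gl}_{d+1}$, Chen conjectured that the Poincar\'e polynomial of the fundamental domain of an affine Springer fiber is a function of the root valuation datum, with a rational generating series. He proved the analogous statement for the number of points.

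We prove the conjecture, without any purity hypothesis, for every split reductive group in every good characteristic. The result keeps track of the weights, so it covers the number of points as well. In all types, the denominator is bounded in terms of the dimensions of the nilpotent orbits.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a field, $F=k(\!(\ep)\!)$ and $\co=k[\![\ep]\!]$. Let $G$ be a split connected reductive group over $k$, with split maximal torus $T$, root system $\Phi$ and simple roots $\Delta=\{\alpha_1,\dots,\alpha_d\}$. We assume that the characteristic of $k$ is zero or good for $G$, which is no restriction for $\gl_{d+1}$. To a regular element $\gamma\in\kt(\co)$, Kazhdan and Lusztig \cite{kl} attach the \emph{affine Springer fiber}
$$
\xx_\gamma=\{g\in G(F)/G(\co)\mid \Ad(g^{-1})\gamma\in\kg(\co)\}.
$$
It is stable under translation by the cocharacters of $T$. Chen \cite{c1} cut out of it a projective scheme $F_\gamma$, the \emph{fundamental domain}, whose definition is recalled in \S\ref{s:fd}. After conjugating $\gamma$ by the Weyl group, there is a tuple $\bn\in\bz_{\ge0}^d$, the \emph{root valuation datum}, such that
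$$
\mathrm{val}\,\alpha(\gamma)=\min\{n_i\mid \alpha_i\text{ occurs in }\alpha\},\qquad \forall\,\alpha\in\Phi .
$$

\begin{mainconj}[Chen \cite{c1,c2}]\label{conj}
For $G=\gl_{d+1}$, the Poincar\'e polynomial of $F_\gamma$ is determined by $\bn$, and its generating series over $\bn\in\bz_{\ge0}^d$ is rational.
\end{mainconj}

Chen checked this for $\gl_2$ and $\gl_3$ by affine pavings \cite{c1}; see also Turner \cite{turner}. The main theorem of \cite{c2} is the corresponding statement for $|F_\gamma(\mathbb F_q)|$, for $\gl_{d+1}$ in large characteristic, with a bound on the denominator. The conjecture is deduced there under the purity hypothesis of Goresky, Kottwitz and MacPherson. For the general linear group, the dependence on the root valuations was later studied by Kivinen and Tsai \cite{kt} for the weight polynomials, and by Chen \cite{c3} for the cohomology of $\xx_\gamma$ over $\bc$.

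We work directly with the cohomology of $F_\gamma$, for all $G$, and do not assume that it is pure. Let $\ell$ be a prime invertible in $k$.

\begin{mainthm}[\S\ref{ss:dep}]\label{main1}
There are integers $h_{ij}(\bn)\ge0$, depending only on $\Phi$ and $\bn$, such that for every $k$ as above and every $\gamma$ with root valuation datum $\bn$,
$$
\dim H^i(F_{\gamma,\bar k},\overline{\bq}_\ell)=\sum_j h_{ij}(\bn).
$$
If $k=\mathbb F_q$, the eigenvalues of Frobenius on this space are the $q^j$, with multiplicities $h_{ij}(\bn)$.
\end{mainthm}

Put $P_\bn(q,t)=\sum h_{ij}(\bn)q^jt^i$. Then $P_\bn(1,t)$ is the Poincar\'e polynomial and $P_\bn(q,-1)=|F_\gamma(\mathbb F_q)|$. For a nonempty connected subset $J$ of the Dynkin diagram, let $M_J$ be the standard Levi subgroup with simple roots $J$, and let
$$
\bt_J=\prod_{\alpha_i\in J}t_i,\qquad
\Sigma_J=\big\{\tfrac12\dim O\ \big|\ O\text{ a nilpotent orbit in }\mathfrak m_J(\bc)\big\}.
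$$

\begin{mainthm}[\S\ref{ss:series}]\label{main2}
The series $\sum_{\bn\in\bz_{\ge0}^d}P_\bn(q,t)\,t_1^{n_1}\cdots t_d^{n_d}$ becomes a polynomial after multiplication by
$$
\prod_{J}\ \prod_{s\in\Sigma_J}\Big(1-\big(q^st^{2s}\,\bt_J\big)^m\Big)^{|J|}.
$$
Here $m\ge1$ is an integer depending only on $\Phi$, defined in \S\ref{ss:lift}, and $m=1$ for $\gl_{d+1}$. In particular, conjecture \ref{conj} holds in every characteristic.
\end{mainthm}

Setting $t=-1$ extends the main theorem of \cite{c2} to all split reductive groups. It also sharpens the bound for $\gl_{d+1}$: in \cite{c2} a factor is repeated for every Levi subgroup and orbit which produce it, and is then raised to a power at most $d$.

Betti numbers are not additive in long exact sequences, so the recursions used for point counts do not apply to them. We replace recursion by finite generation. In \S\ref{s:fusion} we cover $\bz_{\ge0}^d$ by finitely many simplicial cones, generated by indicator vectors $\mathbf 1_J$.

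\begin{mainthm}[Theorem \ref{fg F}]\label{main3}
Let $k=\bc$ and let $C$ be one of these cones. Then $\bigoplus_{\bn\in C}H_*(F_\bn)$ is finitely generated under a finite set of commuting operators. Each of them raises $\bn$ by $m\mathbf 1_J$ and the homological degree by $2ms$, for some $J$ and some $s\in\Sigma_J$.
\end{mainthm}

The basic tool, in \S\ref{s:hom}, is a sheaf-theoretic form of the homogeneity of orbital integrals. It is modelled on the descent argument of Waldspurger and DeBacker \cite{db}, and on the decompositions of \cite{dlp,ps}. It gives theorem \ref{main1}, and so reduces everything to $k=\bc$. The operators come from the fusion of Beilinson and Drinfeld \cite{mv,ga}. In \S\ref{s:flag} we prove finite generation without truncation. In one variable this is closely related to conjecture 8.1 of Gorsky, Kivinen and Oblomkov \cite{gko}; the classes and the leading term argument that we use are those of Braverman, Finkelberg and Nakajima \cite[\S6]{bfn}. In \S\ref{s:rat} the truncation is handled by coherent cohomology on a toric variety. This is a variant of the Arthur-Kottwitz reduction of \cite{c1}, where toric varieties already appear under the purity hypothesis.

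\subsection*{Notations and conventions}

\paragraph*{The group}
Up to universal homeomorphism, $F_\gamma$ depends only on $\Phi$ and the $\alpha(\gamma)$, and it is a product over the irreducible factors of $\Phi$. So we assume that $G$ is either $\gl_{d+1}$, or simple and simply connected of another type. We view it over the ring $\bz'$ obtained from $\bz$ by inverting $\ell$ and the bad primes. Let $\Lambda=X_*(T)$, let $\Lambda^0$ be the coroot lattice, $W$ the Weyl group and $\widetilde W=\Lambda\rtimes W$. We fix a $W$-invariant rational Euclidean structure on $\Lambda_\bq$.

Levi and parabolic subgroups contain $T$. A Levi subgroup $L$ has positive roots $\Phi_L\cap\Phi^+$ and satisfies the standard hypotheses of \cite[2.9]{ja}. Sections \ref{s:fd} and \ref{s:hom} apply to it, and its objects carry a superscript $L$. A superscript $0$ denotes the intersection with the neutral component of the affine Grassmannian.

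\paragraph*{Families}
A \emph{family} is a connected affine scheme $S$, smooth over $\bz'$ or over $\bc$, with an element $\gamma\in\kt(\co_S[\![\ep]\!])$ such that each $\alpha(\gamma)$ is $\ep^{r(\alpha)}$ times a unit. Each set $\{\alpha\mid r(\alpha)\ge j\}$ is then the root system of a Levi subgroup, because the quotient of $\bz\Phi$ by the span of a closed subsystem has no torsion at good primes.

\paragraph*{Homology}
Let $\E=\overline\bq_\ell$, and let $D(S)$ be the ind-completion of the stable $\infty$-category $D^b_c(S,\E)$. Let $Y$ be an increasing union of closed subschemes $\pi_j:Y_j\to S$ of finite type. We put $\bh(Y)=\varinjlim\pi_{j*}\omega$, where $\omega$ is the relative dualizing complex, and we write $\bh(Y,\cf)$ for other coefficients. This commutes with $!$-pullback, and an open-closed decomposition gives a distinguished triangle. Over a complex point we obtain groups $H_*(Y)$, which are the ordinary homology if $Y$ is ind-proper.

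An \emph{affine fibration} of rank $e$ is a smooth morphism $f$ whose geometric fibers are affine spaces of dimension $e$. Then $f_*f^!=[2e](e)$. Thick subcategories are understood to be stable under Tate twists. Let $\ct(S)\subset D(S)$ be the subcategory generated by the $\E(j)$ under shifts and colimits.

\paragraph*{Moy-Prasad lattices}
For $(x,\kappa)\in\Lambda_\bq\times\bq_{\le0}$, let $\kg_{x,\kappa}$ be the lattice spanned by the $\ep^j\kg_\alpha$ with $\alpha(x)+j\ge\kappa$, where $\alpha\in\Phi\cup\{0\}$. Let $G_x$ be the parahoric subgroup. Setting $\ep=1$ identifies its reductive quotient with the connected subgroup $H\supset T$ of $G$ whose roots satisfy $\alpha(x)\in\bz$. It also identifies $\kg_{x,\kappa}/\kg_{x,\kappa+}$ with $V=\bigoplus_{\alpha(x)-\kappa\in\bz}\kg_\alpha$. We have a map
$$
\ev:\ \xx_\gamma(x,\kappa):=\{g\in G(F)/G_x\mid \Ad(g^{-1})\gamma\in\kg_{x,\kappa}\}\longrightarrow[V/H].
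$$
Thus $\xx_\gamma=\xx_\gamma(0,0)$. For $x$ in the base alcove and $\kappa=0$, we write $I$, $\ki$ and $\Fl_\gamma$ for $G_x$, $\kg_{x,0}$ and $\xx_\gamma(x,0)$.

For $\mu\in\Lambda_\bq$ and $c\in\bq$, the \emph{half-space} $V_{\mu\ge c}$ is the sum of the $\kg_\alpha\subset V$ with $\alpha(\mu)\ge c$. Let $P_\mu\subset H$ be the parabolic subgroup defined by $\mu$, with unipotent radical $U_\mu$. The letter $\eta$ denotes a sufficiently small positive rational number. Then
\begin{equation}\label{nearby}
G_{x+\eta\mu}\ \text{ and }\ \kg_{x+\eta\mu,\,\kappa+\eta c}\quad\text{are the preimages of}\quad P_\mu\ \text{ and }\ V_{\mu\ge c}.
\end{equation}

\section{The fundamental domains}\label{s:fd}

Let $\gamma$ be a family. We first recall the parabolic reduction of \cite[\S5]{kl}.

\begin{lem}\label{parab}
Let $P=LN$ be a parabolic subgroup. The Iwasawa decomposition cuts $\xx_\gamma(x,\kappa)$ into locally closed pieces. Each is an affine fibration over the intersection of some $\xx^L_\gamma(wx,\kappa)$, $w\in\widetilde W$, with a component of $L(F)/L_{wx}$. For $\kappa=0$ the rank is $\sum_{\alpha\in\Phi(N)}r(\alpha)$.
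\end{lem}

\begin{proof}
Let $l\in\xx_\gamma^L(wx,\kappa)$ and $X=\Ad(l^{-1})\gamma$. We solve $\Ad(n^{-1})X-X\in\kn_{wx,\kappa}$ along the central series of $N$. On a subquotient $\kn'$, the solutions form a torsor under the kernel of the surjection
$$
\ad X:\ \kn'(F)/\kn'_{wx,0}\to\kn'(F)/\kn'_{wx,\kappa}.
$$
This kernel is isomorphic to $\kn'_{wx,\kappa}/\ad X(\kn'_{wx,0})$. It is a vector bundle as $l$ varies, since $\det(\ad X)$ has constant valuation.
\end{proof}

For $g\in\xx^0_\gamma$ and a Borel subgroup $B$, define $H_B(g)\in\Lambda^0$ by $g\in N_B(F)\ep^{H_B(g)}G(\co)$. Consider the zonotope
$$
Z_r=\sum_{\alpha>0}r(\alpha)[0,\alpha^\vee],\qquad\text{with vertices}\quad \mu_B=\sum_{\alpha\in\Phi^+\cap\Phi(B)}r(\alpha)\alpha^\vee .
$$
If $B$ and $B'$ are adjacent and separated by $\alpha\in\Phi(B)$, a computation in rank one gives $H_B(g)-H_{B'}(g)=n\alpha^\vee$ with $0\le n\le r(\alpha)$. The upper bounds are attained at the regular points \cite{gkm2}. So, up to translation, the fundamental domain of \cite{c1} is
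$$
F_\gamma=\{g\in\xx_\gamma^0\mid H_B(g)\in Z_r\ \text{ for all }B\}.
$$
It is closed, and of finite type by lemma \ref{parab}.

The same inequalities say that $(\mu_B-H_B(g))_B$ is a positive orthogonal set in the sense of Arthur. Let $\Pi_g$ be its convex hull and $\phi_g$ the support function of $\Pi_g$. Then $\phi_g$ is convex, and $\phi_g(\varpi)=\varpi(\mu_B-H_B(g))$ when $\varpi$ is $B$-dominant. We have $g\in F_\gamma$ if and only if $0\in\Pi_g$, that is, $\phi_g\ge0$.

Let $\Omega$ be the set of $W$-conjugates of the fundamental weights. It is the vertex set of the Coxeter complex. For $\varpi\in\Omega$ and $B$ as above, $\varpi(H_B(g))$ is the order of the pole of $g^{-1}v_\varpi$, where $v_\varpi$ is an extremal weight vector. Hence the conditions $\phi_g(\varpi)\ge j$ are closed. For simplices $\tau\subset\sigma\subset\Omega$, possibly empty, put
\begin{align*}
X_\gamma^{\sigma,\tau}&=\{g\in\xx^0_\gamma\mid \phi_g\ge0\text{ on }\sigma,\ \phi_g=0\text{ on }\tau\},\\
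\Lambda^{\sigma,\tau}&=\{\lambda\in\Lambda^0\mid \lambda\le0\text{ on }\sigma,\ \lambda=0\text{ on }\tau\}.
\end{align*}
The monoid $\Lambda^{\sigma,\tau}$ acts on $X_\gamma^{\sigma,\tau}$. We omit $\tau$ when it is empty. Let $P_\sigma=L_\sigma N_\sigma$ be the parabolic subgroup whose coroots are nonnegative on $\sigma$.

\begin{lem}\label{trunc}
\begin{enumerate}
\item Let $\varpi\in\sigma\setminus\tau$. Choose $\lambda\in\Lambda^0$ equal to $-1$ on $\varpi$ and to $0$ on $\sigma\setminus\varpi$. Then $\ep^\lambda X_\gamma^{\sigma,\tau}$ is closed in $X_\gamma^{\sigma,\tau}$ with complement $X_\gamma^{\sigma,\tau\cup\varpi}$, and $\bigcup_j\ep^{-j\lambda}X_\gamma^{\sigma,\tau}=X_\gamma^{\sigma\setminus\varpi,\tau}$.
\item Let $\nu=\sum_{\alpha\in\Phi^+\cap\Phi(N_\sigma)}r(\alpha)\alpha^\vee$. Then $X_\gamma^{\sigma,\sigma}$ is an affine fibration over $\ep^\nu\xx_\gamma^{L_\sigma,0}$, and $F_\gamma\cap X_\gamma^{\sigma,\sigma}$ is the preimage of $\ep^\nu F_\gamma^{L_\sigma}$.
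\item The map $\bh(F_\gamma)\to\mathrm{holim}_\sigma\,\bh(X_\gamma^\sigma)$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $\phi_{\ep^\lambda g}=\phi_g-\lambda$. The fibration in (2) is that of lemma \ref{parab}. For $g\in X_\gamma^{\sigma,\sigma}$, the origin lies in $\Pi_g$ if and only if it lies in the $\sigma$-face of $\Pi_g$. This face is the polytope attached to the image of $g$ in $\xx_\gamma^{L_\sigma,0}$, which proves (2).

By duality, (3) amounts to the exactness of the complex of sheaves
$$
0\to\E_{X^\emptyset_\gamma}\to\bigoplus_{|\sigma|=1}\E_{X_\gamma^\sigma}\to\cdots\to\bigoplus_{|\sigma|=d}\E_{X_\gamma^\sigma}\to\E_{F_\gamma}\to0 .
$$
Without the last term, its stalk at $g$ is the augmented cochain complex of the full subcomplex on the vertices where $\phi_g\ge0$. If $g\in F_\gamma$ this is the whole sphere, as required. Otherwise its complement is the sphere of the nonempty open convex cone $\{\phi_g<0\}$, up to homotopy, since both retract onto the full subcomplex on the remaining vertices. So it is acyclic by Alexander duality.
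\end{proof}

\section{Homogeneity and the root valuation datum}\label{s:hom}

\subsection{The graded nilpotent cone}

Fix $(x,\kappa)$, and let $\nn\subset V$ be the set of elements which are nilpotent in $\kg$. A rational cocharacter $\beta$ of $H$ is \emph{optimal} for a geometric point $v\in V$ if it is a shortest one with $v\in V_{\beta\ge1}$. Let $\mathcal B\subset\Lambda_\bq$ be the finite set of those optimal cocharacters which lie in $T$; it contains $0$, for $v=0$. For $\beta\in\mathcal B$, let $Y_\beta\subset V_{\beta\ge1}$ be the set where $\beta$ is optimal. It is open, also over $\bz'$, being the complement of the closed sets $H\cdot V_{\beta'\ge1}$ with $|\beta'|<|\beta|$. Put $Z_\beta=Y_\beta\cap V_{\beta=1}$.

We use the following facts, due to Kempf, Kirwan and Ness \cite{ke,ki}. The optimal cocharacters of $v$ all define the same parabolic subgroup and are conjugate under it, and each of its maximal tori contains exactly one of them. We have $Y_\beta=Z_\beta+V_{\beta>1}$. The unstable locus is stratified by the sets $HY_\beta$, the boundary of a stratum involves only shorter $\beta$, and $H\times^{P_\beta}Y_\beta\to HY_\beta$ is a universal homeomorphism.

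\begin{lem}\label{optimal}
Every $v\in\nn$ is unstable for $H$, and its optimal cocharacters are also optimal for the action of $G$ on $\kg$. The action map $U_\beta\times Z_\beta\to Y_\beta$ is an affine fibration.
\end{lem}

\begin{proof}
Under the standard hypotheses, $v$ has an associated cocharacter $\chi$ of $G$. It acts on $v$ with weight $2$, the centralizer of $v$ is smooth and contained in the parabolic subgroup $Q$ defined by $\chi$, and $[\mathfrak q,v]=\kg_{\chi\ge2}$ \cite[2.9, 5.9]{ja}. Moreover $\chi/2$ is optimal for $G$ \cite[thm.~21]{mc}.

Choose $N$ with $Nx\in\Lambda$ and $N\kappa\in2\bz$, and let $\vartheta:\mu_N\to T$ be the restriction of $Nx$. The roots of $H$ are those trivial on $\vartheta$. The element $\vartheta(\zeta)\chi(\zeta^{-N\kappa/2})$ centralizes $v$, so $\vartheta$ factors through $Q$ as a morphism of group schemes. By the Bruhat decomposition, $Q=uQ'u^{-1}$ with $Q'\supset T$ and with $u$ unique in a suitable product of root subgroups. By uniqueness $\vartheta$ centralizes $u$, so $u\in H$. Hence the maximal torus $uTu^{-1}$ of $Q$ lies in $H$. It contains a cocharacter which is optimal for $G$, and the first assertion follows.

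For $v\in Z_\beta$, taking graded components in $[\mathfrak q,v]=\kg_{\beta\ge1}$ gives $[\kh_{\beta>0},v]=V_{\beta>1}$. So the orbit map $U_\beta\to v+V_{\beta>1}$ is smooth. It is onto because unipotent orbits are closed. The stabilizer is smooth and unipotent, and it is connected because $\beta$ contracts it. So it is an affine space.
\end{proof}

For a $T$-stable locally closed subset $Z\subset V$, let $\sh Z\in D^b_c([V/H])$ be the direct image of $\omega$ under $[Z/T]\to[V/H]$. Let $Z\subset Z_\beta$, and let $E_1\subset V_{\beta>1}$ be a $T$-stable subspace of dimension $e$. Then
\begin{equation}\label{slide}
\sh{Z+E_1}\cong\sh Z[2e](e).
\end{equation}
Indeed, $\{(u,v)\in U_\beta\times Z\mid uv\in Z+E_1\}$ is an affine fibration over $Z+E_1$ by lemma \ref{optimal}, and $Z+E_1$ is one over $Z$. The maps $uv$ and $v$ from this scheme to $[V/H]$ are $T$-equivariantly isomorphic.

\begin{lem}\label{pieces}
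Let $E$ be a half-space and $\beta\in\mathcal B$.
\begin{enumerate}
\item Up to shifts and twists, $\sh{E\cap HY_\beta}$ is an iterated extension of the $\sh{E\cap Z_{\beta'}}$, where $\beta'$ runs once over the conjugates of $\beta$ under the Weyl group of $H$.
\item The complexes $\sh{E\cap Z_\beta}$ and $\sh{E\cap\nn}$ lie in the thick subcategory generated by the $\sh{V_{\mu\ge c}}$ with $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $E$ is stable under a Borel subgroup of $H$. Decompose $H/P_\beta$ into its orbits $U'wP_\beta/P_\beta\cong U'$. The corresponding part of $E\cap HY_\beta$ is the homeomorphic image of $U'\times(E\cap Y_{w\beta})$ under the action map. It therefore contributes $\sh{E\cap Y_{w\beta}}$ up to shift and twist, and (\ref{slide}) gives (1).

For (2), we treat $\sh{E\cap Z_\beta}$ for all $E$ by induction on $|\beta|$. If $E=V_{\mu\ge c}$, put
$$
E'=V_{\beta+\eta\mu\ge1+\eta c}=(E\cap V_{\beta=1})\oplus V_{\beta>1}.
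$$
This is one of the allowed half-spaces, and it lies in $\nn$. Since $E'\subset V_{\beta\ge1}$, it meets $Z_{\beta'}$ only if $\beta'=\beta$ or $|\beta'|<|\beta|$. Also $E'\cap Z_\beta=E\cap Z_\beta$. So (1), applied to $E'$, gives the induction step. The assertion for $\sh{E\cap\nn}$ then follows from (1).
\end{proof}

\subsection{Dependence on the root valuation datum}\label{ss:dep}

For a family $\gamma$, define exact functors $\Psi_{x,\kappa}(\cf)=\bh(\xx_\gamma(x,\kappa),\ev^!\cf)$, and put $K(x,\kappa)=\Psi_{x,\kappa}(\omega)$. They have three properties.
\begin{itemize}
\item[(a)] $K(x,\kappa)$ depends only on the $\Lambda$-orbit of the facet of $(x,\kappa)$, for the hyperplanes $\alpha(x)\in\bz$ and $\alpha(x)-\kappa\in\bz$ (in the latter, $\alpha=0$ is allowed).
\item[(b)] $\Psi_{x,\kappa}\sh{V_{\mu\ge c}}$ is a nonempty sum of shifts and twists of $K(x+\eta\mu,\kappa+\eta c)$. This follows from (\ref{nearby}) and the Leray-Hirsch theorem for $P_\mu/T$.
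\item[(c)] If $\kappa<0$, then $\Psi_{x,\kappa}\sh Z=\Psi_{x,\kappa}\sh{Z\cap\nn}$.
\end{itemize}
To see (c), let $X\in\kg_{x,\kappa}$ have integral invariants. Its image in $V$ is the reduction of $\ep^{-\kappa}\Ad(\ep^x)X$. All homogeneous invariants of positive degree vanish on this reduction, so $\ev$ takes its values in $[\nn/H]$.

\begin{prop}[Homogeneity]\label{homog}
Every $K(x,\kappa)$ lies in the thick subcategory generated by the $\Psi_{y,0}\sh{\kh_{\mu\ge c}}$, with $y,\mu\in\Lambda_\bq$ and $c\le0$.
\end{prop}

\begin{proof}
Let $(y,\kappa_0)$ be a rational point where the last coordinate is maximal on the closure of the facet of $(x,\kappa)$. The possible values of $\kappa_0$ form a closed discrete set, and we use descending induction on them. The facet contains a point $(y+\eta\mu,\kappa_0+\eta c)$ with $c\le0$. If $\kappa_0=0$, we conclude by (b). If $\kappa_0<0$, then (b), (c) and lemma \ref{pieces}(2) put $K(x,\kappa)$ in the thick subcategory generated by the $K(y+\eta\mu',\kappa_0+\eta c')$ with $c'>0$. The induction hypothesis applies to these.
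\end{proof}

\begin{thm}\label{tate}
For any family, $\bh(\xx_\gamma(x,\kappa))$, $\bh(X_\gamma^{\sigma,\tau})$ and $\bh(F_\gamma)$ belong to $\ct(S)$.
\end{thm}

\begin{proof}
We treat $\xx_\gamma(x,\kappa)$ by induction on the number of roots, the case of a torus being clear. Let $n=\min r$. Then $\gamma$ is the sum of an integral central element and of $\ep^n\gamma'$ with $\gamma'$ integral, and $\xx_\gamma(x,\kappa)=\xx_{\gamma'}(x,\kappa-n)$. So we may assume that the Levi subgroup $L$ with roots $\{r\ge1\}$ is proper.

By proposition \ref{homog} and (b), it suffices to treat $\xx_\gamma(y+\eta\mu,\eta c)$, which maps to $\xx_\gamma(y,0)$. For $\xx_\gamma(y,0)$ the fibrations of lemma \ref{parab} have rank zero, so its pieces are open and closed. The preimage of each is a finite union of the pieces of $\xx_\gamma(y+\eta\mu,\eta c)$. These are attracting sets of a cocharacter, so they can be arranged in a filtration by closed subsets. They are affine fibrations over spaces to which the induction hypothesis applies.

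Lemma \ref{trunc}(2) now settles $X_\gamma^{\sigma,\sigma}$. By lemma \ref{trunc}(1), the cone of $\bh(X_\gamma^{\sigma,\tau})\to\bh(X_\gamma^{\sigma\setminus\varpi,\tau})$ is a colimit of iterated extensions of $\bh(X_\gamma^{\sigma,\tau\cup\varpi})$. This settles $X_\gamma^{\sigma,\tau}$ by induction on $|\sigma\setminus\tau|$. Lemma \ref{trunc}(3) settles $F_\gamma$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main1}]
The set $\{g\mid H_B(g)\in Z_r\text{ for all }B\}$ is bounded, so $F_\gamma$ depends only on $\gamma$ modulo some $\ep^N$. The polynomials of degree less than $N$ with datum $\bn$ form a family, whose base $S$ is open in an affine space over $\bz'$. The object $\bh(F_\gamma)\in\ct(S)$ is compact, so it lies in the thick subcategory generated by $\E$. By duality, the $i$-th cohomology sheaf of the proper family $F_\gamma\to S$ is an iterated extension of sheaves $\E(-j)$. Let $h_{ij}(\bn)$ be their multiplicities. The assertions on the fibers follow by proper base change.

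Finally, $S$ has a $\bq$-point with $\alpha_l(\gamma)=\ep^{n_l}$ for all $l$. At this point $h_{ij}(\bn)=\dim\mathrm{gr}^W_{2j}H^i(F_\gamma(\bc))$, by the comparison of $\ell$-adic and Hodge weights \cite{d2}. So $h_{ij}(\bn)$ is independent of $\ell$ and $N$.
\end{proof}

\section{The fusion operators}\label{s:fusion}

From now on $k=\bc$, and we also write $z$ for $\ep$, viewed as a coordinate on the affine line.

Number the simple roots in any order. Let $J_i$ be the connected component of $\alpha_i$ in $\{\alpha_i,\dots,\alpha_d\}$, and put
$$
M_i=M_{J_i},\qquad \be_i=\mathbf 1_{J_i},\qquad C=\bigoplus_i\bz_{\ge0}\be_i.
$$
Two of the $J_i$ are either nested, or disjoint and orthogonal. The cone $C$ contains all $\bn$ with $n_1\le\dots\le n_d$. If $\bn=\sum c_i\be_i$, then $c_i$ counts the $j\ge1$ for which $J_i$ is a component of $\{\alpha_l\mid n_l\ge j\}$. Hence, as the numbering varies, the distinct relatively open faces of these cones partition $\bz_{\ge0}^d$. On $C$ we have $r(\alpha)=\sum_{i:\,\alpha\in\Phi_{M_i}}c_i$, so $r$ and $Z_r$ are additive in $\bn$.

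For $\bn\in C$, let $\Gamma_\bn$ be the set of real polynomials $\gamma$ with values in $\kt\cap[\kg,\kg]$ such that each $z^{-n_l}\alpha_l(\gamma)$ is a polynomial with positive constant term. It is convex, and its elements have datum $\bn$. Let $Y$ stand for one of $F$, $X^{\sigma,\tau}$ (with $L=G$), $\xx^L$ or $\Fl^L$. By theorem \ref{tate}, parallel transport identifies the groups $H_*(Y_\gamma)$ for $\gamma\in\Gamma_\bn$. We denote them by $H_*(Y_\bn)$.

Let $S_i$ be the variety of $b\in\kt[z]$, of degree below a large bound, such that $b(0)$ is regular for $M_i$. Let $R^L_{i,m}$ be the space of flat sections over $S_i$ of the even homology of $F^{L\cap M_i}_{z^mb}$. An algebraic cycle on the total space of this family defines such a section, which we call \emph{algebraic}.

Given $\gamma\in\Gamma_\bn$, pairs $(i_1,m_1),\dots,(i_p,m_p)$ and $u\in\bc^p$, define $\gamma_u$ by
$$
\alpha_l(\gamma_u)=\alpha_l(\gamma)\prod_{j:\ \alpha_l\in J_{i_j}}(z-u_j)^{m_j}.
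$$
Let $\alpha$ be a positive root and $\alpha_l$ the first simple root occurring in it. Then $\alpha\in\Phi_{M_i}$ if and only if $\alpha_l\in J_i$. Therefore
$$
\alpha(\gamma_u)=z^{r(\alpha)}\prod_{j:\ \alpha\in\Phi_{M_{i_j}}}(z-u_j)^{m_j}\cdot(\text{a polynomial which is positive at }z=u=0).
$$
Place $\bn$ at the point $0$ and $m_j\be_{i_j}$ at the point $u_j$. For $u$ in a Zariski neighbourhood $U$ of $0$, the datum of $\gamma_u$ at any of these points is the sum of the vectors placed there.

Consider the Beilinson-Drinfeld Grassmannian of $L$ for the points $0,u_1,\dots,u_p$, with a Borel reduction at $0$ if $Y=\Fl^L$. Let $\cy\to U$ be the subspace whose fiber is the product of $Y_{\gamma_u}$, taken at $0$, and of the fundamental domains of $\gamma_u$ at the distinct nonzero $u_j$. When points collide, the total pole order of $g^{-1}v_\varpi$ can only drop, and the zonotopes add. So $\cy$ is closed, except for $Y=X^{\sigma,\tau}$, where it is a difference of closed subspaces by lemma \ref{trunc}(1).

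Stratify $U$ by the coincidences among $0,u_1,\dots,u_p$. By theorem \ref{tate} and the K\"unneth formula, the $!$-restriction of $\bh(\cy)$ to each stratum lies in $\ct$. So $\bh(\cy)$ is a filtered colimit of complexes constructible for this fixed stratification. For such a complex, a path in $U(\bc)$ which passes only from larger to smaller strata induces a \emph{specialization map} on $!$-fibers. It is functorial, and invariant under homotopy among such paths.

Now take $p=1$ and a small real $u<0$. Then $\gamma_u\in\Gamma_\bn$ and $\gamma_0\in\Gamma_{\bn+m\be_i}$, and the fundamental domain at $u$ has the form $F^{L\cap M_i}_{z^mb}$. For $f\in R^L_{i,m}$, define
$$
\theta_f:\ H_*(Y_\bn)\to H_*(Y_{\bn+m\be_i}),\qquad c\mapsto\text{the specialization of }c\times f\text{ to }u=0 .
$$

\begin{lem}\label{fusion}
\begin{enumerate}
\item The operator $\theta_f$ is independent of $\gamma$. It commutes with translations, with the map induced by $\Fl^L\to\xx^L$, and with the long exact sequences and the spectral sequence given by lemma \ref{trunc}.
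\item The operators $\theta_f$ commute with each other. If $f\in R^L_{i,m}$ and $f'\in R^L_{i,m'}$, then $\theta_f\theta_{f'}=\theta_{f''}$ for some $f''\in R^L_{i,m+m'}$.
\item Let $L=L_\sigma$. There is a map $f\mapsto f_\sigma$ from $R^G_{i,m}$ to $R^L_{i,m}$ such that lemma \ref{trunc}(2) identifies $\theta_f$ on $H_*(X_\bn^{\sigma,\sigma})$ with $\theta_{f_\sigma}$ on $H_*(\xx_\bn^{L,0})$. It lowers the degree by $m(\dim M_i-\dim L\cap M_i)$, and it is onto on algebraic sections.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\gamma$ move on a segment in $\Gamma_\bn$, and complexify the segment. We get a family in two parameters, with strata $u=0$ and $u\neq0$. So specialization commutes with parallel transport in $\gamma$. The other assertions follow from functoriality, since $\theta_f$ is defined on complexes once a cycle representing $f$ at $u$ is chosen. For translations, note that $z^\lambda$ acts at $u\ne0$ through the connected group $T(\bc[\![z-u]\!])$, hence trivially on homology.

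(2) Take $p=2$. The two composites are the specializations of $c\times f\times f'$ from points with $u_1<u_2<0$ and with $u_2<u_1<0$. These points are joined by a small path along which $u_1\neq u_2$ and both real parts are negative. The class $c$ extends to a flat section over the small convex region where both real parts are negative. So $c\times f\times f'$ is flat along the path, and the composites agree.

If the indices are equal, we may first specialize to a point $u_1=u_2<0$. This replaces $f\times f'$ by its specialization $f''$ in the family $(z-u_1)^m(z-u_2)^{m'}b(z)$. The class $f''$ is flat in $b$, by the argument of (1).

(3) Apply lemma \ref{trunc}(2) to $P_\sigma\cap M_i\subset M_i$. It gives an open subset of $F^{M_i}_{z^mb}$ which is an affine fibration over a translate of $F^{L\cap M_i}_{z^mb}$. Restriction to it defines $f_\sigma$. An algebraic cycle is lifted by taking the closure of its preimage.

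In the family $\cy$ for $X^{\sigma,\sigma}$, consider the locus where the sum of the $\phi_g(\varpi)$ at $0$ and at $u$ vanishes for all $\varpi\in\sigma$. It is open and contains the special fiber. It lies in a relative semi-infinite orbit for $P_\sigma$ (cf.\ \cite[\S6]{mv}), and it retracts onto a translate of the family for $\xx^{L,0}$. The proof of lemma \ref{parab} shows that this retraction is an affine fibration, because each $\alpha(\gamma_u)$ has a constant total number of zeros at $0$ and $u$. Specialization commutes with open restriction and with the isomorphism attached to an affine fibration.
\end{proof}

\section{Finite generation in the affine flag variety}\label{s:flag}

Fix an index $i$ and a Levi subgroup $L\subset M_i$. Until \S\ref{ss:ind}, the symbols $G$, $\kg$, $\Phi$, $W$, $\Fl$ refer to $L$. We replace $\gamma\in\Gamma_\bn$ by its projection to $[\mathfrak m_i,\mathfrak m_i]$, which does not change its affine Springer fibers for $L$. Then adding $\be_i$ to $\bn$ corresponds to multiplying $\gamma$ by $z$, and the deformation with index $i$ is $\gamma_u=(z-u)^m\gamma$. Fix a constant element $a\in\Gamma_0$.

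\subsection{The affine Springer sheaf}

We use the sheaf theory of Bouthier, Kazhdan and Varshavsky \cite[\S5]{bkv}. For an affine scheme $Y=\varprojlim Y_j$ with $Y_j$ of finite type, $D(Y)=\varinjlim D(Y_j)$. For a stack, $D$ is the limit of the $D(Y)$ over the affine schemes mapping to it. All transition functors are $!$-pullbacks. If $p$ is ind-fp-proper, then $p^!$ has a left adjoint $p_!$, which commutes with $!$-pullback \cite[prop.~5.3.7]{bkv}.

Let $\mathfrak C\subset\kg(F)$ be the ind-scheme of elements with integral invariants, and let $\cc$ be its quotient stack by the loop group. From the maps
$$
[V/H]\xleftarrow{\ \ev\ }[(\kg_{x,\kappa}\cap\mathfrak C)/G_x]\xrightarrow{\ p\ }\cc
$$
we get functors $p_!\ev^!$, which we again denote by $\Psi_{x,\kappa}$. Their pullbacks to a family are the functors of \S\ref{ss:dep}. They satisfy (a), (b), (c) for the same reasons, so proposition \ref{homog} holds for them.

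Let $\cs_n=K(x,-n)$ with $x$ in the base alcove. It is the pullback of $\cs=\cs_0$ under multiplication by $z^n$, and $\gamma^!\cs_n$ computes $H_*(\Fl_{z^n\gamma})$. Let $\cp$ be the thick subcategory generated by $\cs$. For $K\in\cp$, let $h(K)=\Hom^*_{BT}(\omega,a^!K)$ be the $T$-equivariant fiber at $a$. Put $\A=\E[\kt]\rtimes\widetilde W$.

\begin{prop}\label{block}
\begin{enumerate}
\item All the $K(x,\kappa)$, and in particular the $\cs_n$, lie in $\cp$.
\item We have $\Hom^*(\cs,K)=h(K)$ for $K\in\cp$, and $\mathrm{End}^*(\cs)=\A^{\rm op}$.
\item For a homological functor $\mathsf h$ on $\cp$, there is a spectral sequence with finitely many columns
$$
E^2_{j}=\mathrm{Tor}_j^{\A}\big(\mathsf h_*(\cs),h(K)\big)\Rightarrow \mathsf h_*(K).
$$
It is natural in $\mathsf h$ and $K$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $c\le0$, the space $\kh_{\mu\ge c}$ contains a Borel subalgebra $\mathfrak b$ and is stable under it. Precup and Sommers \cite[thm.~1.1]{ps} prove that the direct image attached to an ad-nilpotent ideal of $\mathfrak b$ involves only simple perverse sheaves from the Springer correspondence. By Fourier transform, $\sh{\kh_{\mu\ge c}}$ is a sum of shifts of summands of $\sh{\mathfrak b}$. Since $\Psi_{y,0}\sh{\mathfrak b}$ is a shift of $\cs$, proposition \ref{homog} applies.

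(2) By adjunction, $\Hom^*(\cs,K)=\Hom^*_{[\ki/I]}(\omega,p^!K)$, and this restricts to $h(K)$. It suffices to prove that the restriction is bijective for $K=\cs$. The complex $p^!\cs$ is the colimit of the direct images of $\omega$ from
$$
\{(X,gI)\mid X\in\ki\cap\Ad(g)\ki\},
$$
with $gI$ in a finite union of Schubert varieties. For a fixed union, everything descends to some $\ki/z^N\ki$. The part over the cell of $w$ is then an affine space of the same dimension as $\ki/z^N\ki$, and its projection is an isomorphism over a neighbourhood of $a$. So it contributes a free $\E[\kt]$-module with one generator of degree $0$, which restricts to the class of the point $w\in\Fl_a=\widetilde W$. The colimit commutes with $\Hom$, because $\omega$ is compact on each term of the simplicial scheme $I^\bullet\times\ki$ and all the $\Hom$ complexes lie in degrees $\ge0$. This proves bijectivity.

We have $\Fl_b=\widetilde W$ for every $b$ in the connected set $\kt^{\rm reg}$. So the normalizer of $T$ in $G(F)$ makes $h(\cs)$ a free $\A$-module of rank one. This action commutes with $\mathrm{End}^*(\cs)$, and the second assertion follows.

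(3) The algebra $\A$ is noetherian of global dimension $2\dim T$, and $h(K)$ is finitely generated over it. By (2), a finite graded projective resolution of $h(K)$ lifts to triangles $K_{j+1}\to Q_j\to K_j$ with $K_0=K$, where $Q_j$ is a summand of a sum of shifts of $\cs$. The tower ends with zero, as $h$ is conservative on $\cp$. Applying $\mathsf h$ gives the spectral sequence. Morphisms lift to the towers by projectivity.
\end{proof}

\subsection{Two lifts of the fusion operators}\label{ss:lift}

To act on this spectral sequence, an operator must be either a natural transformation or a morphism of sheaves. For $K\in\cp$, the pullback of $K$ to any family lies in $\ct$, since this holds for $\cs$. So the homology of $\gamma^!K$, $\gamma\in\Gamma_\bn$, defines a homological functor $\mathsf h_\bn$ on $\cp$.

\begin{lem}\label{natural}
For $f\in R^L_{j,m}$, the operator $\theta_f$ extends to a natural transformation $\mathsf h_\bn\to\mathsf h_{\bn+m\be_j}$, compatible with the identifications $\mathsf h_\bn(z^!K)=\mathsf h_{\bn+\be_i}(K)$. The translations extend as well. All these operators commute on the objects of $\cp$ of the form $\Psi_{x,\kappa}(\cf)$.
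\end{lem}

\begin{proof}
Translations are automorphisms of the point $\gamma$ of $\cc$. For $\theta_f$, consider modifications of the trivial bundle at the point $u$ alone. Let $\pi:\cy'\to U$ be the closure of the family of fundamental domains of $\gamma_u$ at $u\neq0$. It is projective. It carries a bundle $\mathcal E'$ on the affine line, trivialized away from $u$, for which $\gamma_u$ is a regular section of $\ad\,\mathcal E'$. Restriction to the formal disc at $0$ gives a map $\psi:\cy'\to\cc$.

Over $U\setminus\{0\}$, and separately over $0$, the trivialization identifies $\psi$ with $\gamma_u\circ\pi$. So $\pi_*\psi^!K$ lies in $\ct$ on both strata, and its fiber at $u$ is the tensor product of $H_*(\cy'_u)$ with the homology of $\gamma_u^!K$. Define $\theta_f(c)$ by specializing $f\otimes c$ and applying the degree map $H_*(\cy'_0)\to\E$. This is natural in $K$. It is compatible with multiplication by $z$, because $z$ is a unit at $u\ne0$ and the group of units is connected.

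For $K=\Psi_{x,\kappa}(\cf)$, base change shows that $\pi_*\psi^!K$ is the homology of a space of pairs, consisting of $\mathcal E'$ and a further parahoric modification at $0$. Forgetting $\mathcal E'$ maps this space to the family $\cy$ of \S\ref{s:fusion}, formed with $\xx_\gamma(x,\kappa)$ and with coefficients $\ev^!\cf$. The map is an isomorphism over $u\ne0$, and over $0$ it collapses the factor $\cy'_0$. So $\theta_f$ is the specialization in $\cy$. For $K=\cs$ we recover the earlier operator, and in general the proof of lemma \ref{fusion} gives the commutativity.
\end{proof}

A \emph{vertex} is a zero-dimensional face, modulo the center, of the arrangement of hyperplanes $\alpha=0,\pm1$. From now on, $m\ge1$ is a fixed integer such that, for every Levi subgroup, $m$ times each vertex lifts to $\Lambda$. For general linear groups all roots take integer values at a vertex, so we can take $m=1$.

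Let $\mathcal V\subset\Lambda$ consist of one such lift for each dominant vertex. For $\lambda\in\mathcal V$ and a simple root $\alpha$ we have $\alpha(\lambda)\le m$, since otherwise no hyperplane through the vertex would involve $\alpha$. So $m\rho^\vee-\lambda$ is dominant, where $\rho^\vee$ is the half sum of the positive coroots. Put
$$
e(\lambda)=\sum_{\alpha>0}\min(m,\alpha(\lambda)).
$$

Let $\xx^\lambda$ be the $G(\co)$-orbit of $z^\lambda$ in the affine Grassmannian. The pairs $(X,g)\in\kg(\co)\times\xx^\lambda$ with $\Ad(g^{-1})z^mX\in\kg(\co)$ form a vector subbundle over $\xx^\lambda$, of corank $\sum_{\alpha>0}\max(0,\alpha(\lambda)-m)$. Pull its closure back to $S_i$, which is transversal to the adjoint orbits. We obtain an algebraic flat section $c_\lambda$ of $H_{2e(\lambda)}(\xx_{z^mb})$. Reading off the tangent weights, we find that its $T$-equivariant localization is
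\begin{equation}\label{lead}
c_\lambda=\sum_{\lambda'\in W\lambda}\frac{z^{\lambda'}}{\prod_{\alpha(\lambda')>0}\alpha^{\min(m,\alpha(\lambda'))}}+(\text{translations of smaller length}).
\end{equation}
For $r=m$, the zonotope is $m\rho^\vee+\mathrm{conv}(Wm\rho^\vee)$, and it contains $2m\rho^\vee-\lambda+\mathrm{conv}(W\lambda)$. Hence $f_\lambda=z^{2m\rho^\vee-\lambda}c_\lambda$ belongs to $R^L_{i,m}$. Let $\theta_\lambda$ be the operator which specializes $c\times c_\lambda$. It differs from $\theta_{f_\lambda}$ by a translation.

\begin{lem}\label{sheafmap}
There is a morphism $\varphi_\lambda:\cs_0[2e(\lambda)]\to\cs_m$ with $\mathsf h_\bn(\varphi_\lambda)=\theta_\lambda$ for all $\bn$. On the $T$-equivariant fibers at the points $z^na$, it is the multiplication by (\ref{lead}) after localization.
\end{lem}

\begin{proof}
We follow the construction of central sheaves in \cite{ga}. Fix a large $N$. Let $\cm\to\mathbf A^1$ be the smooth stack which classifies a point $u$, a bundle $\mathcal E$ on $\mathrm{Spec}\,\bc[z]/z^N(z-u)^N$, a section $X$ of $\ad\,\mathcal E$, and a Borel reduction at $0$ containing $X(0)$. Let $\pi:\widetilde\cm\to\cm$ be the proper map which classifies in addition
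\begin{itemize}
\item a modification $\mathcal E'$ of $\mathcal E$ at $u$, of type at most $\lambda$, on which $(z-u)^mX$ is regular;
\item a Borel reduction of $\mathcal E'$ at $0$ containing the value of $(z-u)^mX$.
\end{itemize}
Consider the locus where $u\ne0$, the type is exactly $\lambda$, and the two reductions agree. It has dimension $\dim\cm+e(\lambda)$. The class of its closure is a morphism
\begin{equation}\label{biv}
\omega_\cm[2e(\lambda)]\to\pi_*\omega_{\widetilde\cm}.
\end{equation}
Pull it back to $[\ki/I]$, which maps to the fiber $u=0$. We get a morphism $\omega[2e(\lambda)]\to p^!\cs_m$, and $\varphi_\lambda$ is its adjoint.

Let $Y\subset\Fl_\gamma$ be projective. The bundles parametrized by $Y$, with the section $\gamma$, define a map $Y\times U\to\cm$. The pullback of $\widetilde\cm$ maps properly to the family $\cy$ for $(z-u)^m\gamma$, translated by $(z-u)^{\lambda-2m\rho^\vee}$. So (\ref{biv}) gives a morphism $\bh(Y\times U)[2e(\lambda)]\to\bh(\cy)$. Its fiber at $u\neq0$ is $c\mapsto c\times c_\lambda$, and its fiber at $0$ is induced by $\varphi_\lambda$. The source is constant on $U$, so the functoriality of specialization gives the first assertion.

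The argument is $T$-equivariant, and the fixed point $(w,z^\mu)$ specializes to $z^\mu w$. This gives the second assertion.
\end{proof}

Pulling $\varphi_\lambda$ back by $z^n$, we get morphisms $\cs_n[2e(\lambda)]\to\cs_{n+m}$ with the same properties.

\subsection{The equivalued case}

Let $\mathsf B=\bigoplus_{n\ge0}\mathsf B_n$, where $\mathsf B_n=h(\cs_n)=H_*^T(\Fl_{z^na})$. For $w\in\widetilde W$ and $\alpha>0$, let $k_\alpha(w)$ be the integer part of $\alpha$ on the alcove of $w$. The length of $w$ is $\sum|k_\alpha(w)|$. By \cite{gkm1}, the Iwahori orbits pave $\Fl_{z^na}$ by affine spaces. The cell of $w$ has $\min(n,|k_\alpha(w)|)$ tangent weights equal to $\pm\alpha$. So $\mathsf B_n$ is free over $\E[\kt]$, with a basis whose localization is
$$
b_{w,n}=\pm\frac{[w]}{\prod_{\alpha>0}\alpha^{\min(n,|k_\alpha(w)|)}}+(\text{elements of smaller length}).
$$
In particular the $\varphi_\lambda$ commute on $\mathsf B$. Let $\mathcal V'$ be the set of $\lambda\in\mathcal V$ such that $2e(\lambda)/m$ is the dimension of a nilpotent orbit.

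\begin{prop}\label{equival}
The module $\mathsf B$ is finitely generated over $\A[\varphi_\lambda:\lambda\in\mathcal V']$.
\end{prop}

\begin{proof}
Each $\mathsf B_n$ is finitely generated over $\A$. So we must show that the $\varphi_\lambda$ are jointly surjective onto $\mathsf B_n$ for large $n$.

\smallskip
\emph{Step 1: the assertion holds with $\mathcal V$ in place of $\mathcal V'$.}
Let $\mu$ be the translation part of $w$. The point $(\mu,n)$ lies in a closed cone of the arrangement $\alpha(\mu)=0,\pm n$. This cone is generated by points $(\lambda',m)$ with $\lambda'\in W\mathcal V$, and by points with $n=0$. If $n$ is large, some $(\lambda',m)$ occurs in $(\mu,n)$ with coefficient at least $3$. Say $\lambda'\in W\lambda$, and put $w'=z^{-\lambda'}w$ and $n'=n-m$.

Each linear form of the arrangement which is nonzero at $(\lambda',m)$ has the same sign at $(\mu-\lambda',n')$, and absolute value at least $2$ there. Also $|k_\alpha(w')-\alpha(\mu-\lambda')|\le1$. So $k_\alpha(w')$ has the strict sign of $\alpha(\lambda')$ whenever $\alpha(\lambda')\ne0$, and
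$$
\min(n,|k_\alpha(w)|)=\min(n',|k_\alpha(w')|)+\min(m,|\alpha(\lambda')|).
$$
The sign condition shows that $\lambda'$ is the only element of $W\lambda$ whose length adds to that of $w'$. By (\ref{lead}), $\varphi_\lambda b_{w',n'}$ is $\pm b_{w,n}$ plus a combination of basis elements of smaller length. We conclude by induction on the length.

\smallskip
\emph{Step 2: localization.}
For $K=\Psi_{x,\kappa}(\cf)\in\cp$, put $\mathsf M(K)=\bigoplus_n\mathsf h_{n\be_i}(K)$. By lemma \ref{natural}, it is a module over the commutative ring $\mathsf R=\E[\Lambda][\theta_\lambda:\lambda\in\mathcal V]$, bigraded by $n$ and by the homological degree. By step 1, $\mathsf M(\cs)=\mathsf B/\kt^*\mathsf B$ is noetherian. Since $\cp$ is generated by $\cs$ and the operators are natural, every $\mathsf M(K)$ is noetherian.

Suppose that the proposition is false. By the graded Nakayama lemma, the quotient of $\mathsf M(\cs)$ by the $\theta_\lambda$, $\lambda\in\mathcal V'$, has nonempty support in $\mathrm{Proj}\,\mathsf R$. This support is projective over $\mathrm{Spec}\,\E[\Lambda]$. So it contains a closed point $\kp$ fixed by the action of $\mathbb G_m$ given by the homological degree. Then $\mathsf R/\kp=\E[\theta]$ with $\theta$ of bidegree $(m,2ms)$, and $2s$ is not the dimension of a nilpotent orbit.

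We localize at the bihomogeneous elements outside $\kp$. As $\mathsf M(\cs_1)_\kp\ne0$, property (c) and lemma \ref{pieces}(1) give an object
$$
K=\Psi_{x,\kappa}\sh Z,\qquad \kappa<0,\quad Z=E\cap Z_\beta,\qquad\text{with}\quad\mathsf M(K)_\kp\ne0 .
$$
All objects of this form lie in $\cp$, by lemma \ref{pieces}(2). By lemma \ref{optimal}, $2\beta$ lies in $\Lambda$ and is conjugate to an associated cocharacter of a nilpotent orbit $O$. Hence
\begin{equation}\label{dimO}
\dim O=2\sum_{\alpha(\beta)>0}\min(1,\alpha(\beta)).
\end{equation}
In particular $|\beta|$ takes finitely many values. Choose $K$ with $|\beta|$ maximal.

\smallskip
\emph{Step 3: moving in the direction $\beta$.}
Consider the points $(x+\xi\beta,\kappa+\xi)$ for $-2\le\xi\le\eta$. Along this segment, $V_{\beta=1}$ is constant, and so is $Z_\beta$ by lemma \ref{optimal}. Put $K_\xi=\Psi_{x+\xi\beta,\kappa+\xi}\sh Z$. Fix $\xi\le0$, and let $V,H,\Psi$ be attached to the corresponding point. By (\ref{nearby}),
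$$
K_{\xi+\eta}[2\dim U_\beta]=\Psi\sh{Z+V_{\beta>1}},\qquad K_{\xi-\eta}[2\dim U_\beta]=\Psi\sh{Z+V_{\beta<1}}.
$$
By (\ref{slide}), the first complex is $K_\xi[2\dim V_{\beta>1}]$.

For the second, let $v'\in\nn$ lie in $v+V_{\beta<1}$ with $v\in Z$. The action of $\beta$, combined with scaling, contracts $v'$ to $v$. So $v'$ lies either in $HY_\beta$ or in a stratum with $|\beta'|>|\beta|$. In the first case its image in $H/P_\beta$ is contracted to the base point. Thus $v'=uy$ with $u\in U_{-\beta}$ and $y\in Y_\beta\cap(v+V_{\beta<1})=\{v\}$. Hence $(Z+V_{\beta<1})\cap HY_\beta$ is the homeomorphic image of $U_{-\beta}\times Z$, and it contributes $K_\xi[2\dim U_\beta]$.

We claim that the other strata contribute nothing at $\kp$. By lemma \ref{pieces}(2) for the space $V_{\beta=1}$, the complex attached to $Z$ there lies in the thick subcategory generated by half-spaces $E'$. Induce through $P_{-\beta}$, and note that $E'+V_{\beta<1}$ is a half-space. We find that $\sh{Z+V_{\beta<1}}$ lies in the thick subcategory generated by half-spaces. By lemma \ref{pieces}(1), its part on a stratum with $|\beta'|>|\beta|$ lies in the thick subcategory generated by the $\sh{E''\cap Z_{\beta''}}$ with $|\beta''|>|\beta|$. The claim follows from the maximality of $|\beta|$.

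So $\mathsf M(K_{\xi-\eta})_\kp$ is isomorphic to $\mathsf M(K_{\xi+\eta})_\kp$, with the homological degree raised by
$$
2\dim\kh_{\beta>0}-2\dim V_{\beta>1}.
$$
As $\xi$ runs over $(-2,0]$, a root with $\alpha(\beta)>0$ belongs to $\kh$ exactly $2\alpha(\beta)$ times. A root with $\alpha(\beta)>1$ belongs to $V$ exactly $2\alpha(\beta)-2$ times. By (\ref{dimO}), the total shift from $K_0$ to $K_{-2}$ is $2\dim O$.

Since $2\beta\in\Lambda$, the object $K_{-2}$ is the pullback of $K_0=K$ by $z^2$. Therefore $\mathsf M(K)_\kp$ has an automorphism of bidegree $(2,2\dim O)$. Its reduction modulo $\kp$ is a nonzero finitely generated module over $\E[\theta^{\pm1}]$, so its bidegrees lie within bounded distance of the line through $(1,2s)$. This forces $2s=\dim O$, a contradiction.
\end{proof}

\subsection{The parabolic descent}\label{ss:ind}

We return to the original group $G$. For a Levi subgroup $L$, let $\Theta^L_j$ be the set of operators $\theta_{f_\lambda}$ with index $j$, where $\lambda$ runs over the set $\mathcal V'$ of the group $L\cap M_j$.

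\begin{thm}\label{fg flag}
For every Levi subgroup $L$, the modules $\bigoplus_{\bn\in C}H_*(\Fl^L_\bn)$ and $\bigoplus_{\bn\in C}H_*(\xx^L_\bn)$ are finitely generated over $\E[\Lambda][\Theta^L_1,\dots,\Theta^L_d]$.
\end{thm}

\begin{proof}
The map $\Fl^L_\gamma\to\xx^L_\gamma$ is a base change of the Grothendieck-Springer map $\pi$, for which $\pi_*\omega\to\omega$ splits. So the second module is a quotient of the first.

Let $C_i$ be the face of $C$ spanned by the $\be_j$ with $J_j\subset J_i$. We prove, by induction on $|J_i|$, the assertion for $\bigoplus_{\bn\in C_i}H_*(\Fl^L_\bn)$ with $L\subset M_i$, using only the $\Theta_j^L$ with $J_j\subset J_i$. The case $i=1$ is the theorem.

Let $C_i'$ be the face of $C_i$ which omits $\be_i$, and put $\mathsf N=\bigoplus_{\bn\in C_i'}H_*(\Fl^L_\bn)$. On $C_i'$, the roots involving $\alpha_i$ have valuation $0$. Let $L'\subset L$ be the Levi subgroup with the other roots. By lemma \ref{parab}, $\Fl^L_\gamma$ is a finite disjoint union of copies of $\Fl^{L'}_\gamma$. The latter is a disjoint union of translates of its neutral part. That part is the product of the neutral parts of the $\Fl_\gamma^{L\cap M_j}$, where $J_j$ runs over the components of $J_i\setminus\{\alpha_i\}$. The same decompositions hold for the families $\cy$. By induction and the K\"unneth formula, $\mathsf N$ is finitely generated over
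$$
\mathsf R'=\E[\Lambda][\Theta_j^L:J_j\subsetneq J_i].
$$

Sum the spectral sequences of proposition \ref{block}(3) over the functors $\mathsf h_\bn$, $\bn\in C_i'$, and over the objects $\cs_n$. We get
$$
\mathrm{Tor}_j^\A(\mathsf N,\mathsf B)\ \Rightarrow\ \bigoplus_{\bn\in C_i}H_*(\Fl^L_\bn),\qquad 0\le j\le2\dim T .
$$
By lemma \ref{natural}, $\mathsf R'$ acts on it through $\mathsf N$. By lemma \ref{sheafmap}, the $\varphi_\lambda$ act on it through $\mathsf B$, and they act on the abutment as the $\theta_\lambda$. By proposition \ref{equival}, $\mathsf B$ has a resolution by free modules of finite rank over the polynomial ring $\A[\varphi_\lambda:\lambda\in\mathcal V']$. So each $\mathrm{Tor}_j^\A(\mathsf N,\mathsf B)$ is a subquotient of a finite sum of copies of $\mathsf N[\varphi_\lambda:\lambda\in\mathcal V']$. It is therefore finitely generated over $\mathsf R'[\varphi_\lambda:\lambda\in\mathcal V']$, and so is the abutment.
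\end{proof}

\section{Rationality from finite generation}\label{s:rat}

\subsection{The homology of the fundamental domains}

For each simplex $\sigma$, each $i$ and each $\theta_{f_\lambda}\in\Theta_i^{L_\sigma}$, use lemma \ref{fusion}(3) to choose an algebraic $f\in R^G_{i,m}$ with $f_\sigma=f_\lambda$. Let $\Theta$ be the resulting finite set of operators $\theta_f$. The degree of $f$ is
$$
m\,(\dim O+\dim M_i-\dim L_\sigma\cap M_i)
$$
for a nilpotent orbit $O$ of $L_\sigma\cap M_i$. The number in parentheses is the dimension of the orbit of $M_i$ induced from $O$ \cite{ls}. So the degree is $2ms$ with $s\in\Sigma_{J_i}$.

\begin{thm}\label{fg F}
The module $\bigoplus_{\bn\in C}H_*(F_\bn)$ is finitely generated over $\E[\Theta]$.
\end{thm}

\begin{proof}
We first check that each $H_*(X_\bn^{\sigma,\tau})$ is finitely generated over $\E[\Lambda^{\sigma,\tau}]$. There are finitely many polytopes $\Pi_g$ up to translation by $\Lambda^0$, and each occurs on a subset of finite type. Filter $X_\gamma^{\sigma,\tau}$ by the translation invariant function $\sum_{\varpi\in\Omega}\phi_g(\varpi)$. Each of the finitely many layers is the disjoint union of the open and closed subsets on which $\Pi_g$ is constant. The translates of a given polytope which occur are indexed by a translate of $\Lambda^{\sigma,\tau}$. So the homology of a layer is free of finite rank.

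Next we show, by induction on $|\sigma\setminus\tau|$, that $\mathsf H^{\sigma,\tau}=\bigoplus_{\bn\in C}H_*(X_\bn^{\sigma,\tau})$ is finitely generated over $\E[\Lambda^{\sigma,\tau}][\Theta]$. For $\sigma=\tau$, this follows from lemma \ref{fusion}(3) and from theorem \ref{fg flag}, restricted to the neutral component. Otherwise take $\varpi$ and $\lambda$ as in lemma \ref{trunc}(1), and write $y=z^\lambda$. Then
$$
\mathsf H^{\sigma,\tau}[y^{-1}]=\mathsf H^{\sigma\setminus\varpi,\tau},\qquad \mathsf H^{\sigma,\tau}/y\mathsf H^{\sigma,\tau}\subset\mathsf H^{\sigma,\tau\cup\varpi},
$$
and both modules are finitely generated by induction. Put $Q=\mathsf H^{\sigma,\tau}/\Theta\,\mathsf H^{\sigma,\tau}$. For all but finitely many $\bn$ we get $Q_\bn[y^{-1}]=0$ and $Q_\bn=yQ_\bn$. As $Q_\bn$ is finitely generated, $y$ is both nilpotent and surjective on it. So $Q_\bn=0$, which completes the induction.

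The schemes $\mathrm{Spec}\,\E[\Lambda^\sigma]$ are the standard affine charts of the projective toric variety $\mathbb X$ attached to the Weyl fan. By the first formula above, the modules $\mathsf H^\sigma$ glue to a coherent sheaf $\mathcal H$ on $\mathbb X\times\mathrm{Spec}\,\E[\Theta]$. The charts are stable under intersection, so the second page of the spectral sequence of lemma \ref{trunc}(3) is
$$
R^j\varprojlim_\sigma\mathsf H^\sigma=H^j(\mathbb X\times\mathrm{Spec}\,\E[\Theta],\ \mathcal H),\qquad 0\le j\le d .
$$
These modules are finitely generated over $\E[\Theta]$, because $\mathbb X$ is proper. Hence so is the abutment $\bigoplus_{\bn\in C}H_*(F_\bn)$.
\end{proof}

\subsection{The generating series}\label{ss:series}

\begin{lem}\label{weights}
An operator in $\Theta$ of degree $2ms$ respects the weight filtration up to a shift by $-2ms$. The module $\bigoplus_{\bn\in C}\mathrm{gr}^WH_*(F_\bn)$ is finitely generated over $\E[\Theta]$.
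\end{lem}

\begin{proof}
In a family over a curve, the homology of $F_\gamma$ is a local system by theorem \ref{tate}, hence an admissible variation of mixed Hodge structure \cite{sa}. So parallel transport preserves $W$. The monodromy is unipotent by theorem \ref{tate}, and it is semisimple on $\mathrm{gr}^W$ by \cite[4.2.6]{d1}. So it is trivial on $\mathrm{gr}^W$. Hence the weight filtration of the limit mixed Hodge structure on $H_*(F_{\gamma_u})$ at $u=0$ is $W$ itself.

Equip the source of $\theta_f$ with this limit structure, twisted by $ms$. Then $\theta_f$ is a morphism of mixed Hodge structures, being the product with an algebraic class followed by specialization. If we take $\alpha_l(\gamma)=z^{n_l}$ in each $\Gamma_\bn$, all the operators with target $H_*(F_\bn)$ map to the same mixed Hodge structure. Their sum is strict for $W$. So it is onto on $\mathrm{gr}^W$ whenever it is onto, which is the case for almost all $\bn$.
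\end{proof}

\begin{lem}\label{growth}
Each Betti number of $F_{n\be_i}$ is $O(n^{|J_i|-1})$, uniformly in the degree.
\end{lem}

\begin{proof}
We work in the adjoint group of $M_i$. Up to translation, $F_{n\be_i}$ is the intersection of $\xx_{z^na}$ with the Schubert variety of $n\rho^\vee$ \cite[example 2.1]{c1}. By \cite{gkm1}, it is paved by affine spaces indexed by lattice points $\mu\in n\cdot\mathrm{conv}(W\rho^\vee)$. The cell of $\mu$ has dimension $n\,\delta(\mu/n)+O(1)$, where $\delta=\sum_{\alpha>0}\min(1,|\alpha|)$.

The function $\delta$ is affine on each chamber of the arrangement $\alpha=0,\pm1$. It is constant only on the chambers where all $|\alpha|>1$, and these do not meet $\mathrm{conv}(W\rho^\vee)$. So the cells of a given dimension are indexed by points in a bounded number of slabs of bounded width.
\end{proof}

\begin{proof}[Proof of theorem \ref{main2}]
By theorem \ref{main1} and its proof, $\sum_{\bn\in C}P_\bn(q,t)\,t_1^{n_1}\cdots t_d^{n_d}$ is the Hilbert series of $\bigoplus_{\bn\in C}\mathrm{gr}^WH_*(F_\bn)$.

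Fix $i$ and $s\in\Sigma_{J_i}$. The operators in $\Theta$ with index $i$ and degree $2ms$ generate a graded commutative algebra of endomorphisms of this module. By lemma \ref{fusion}(2), its $n$-th component consists of operators $\theta_f$ with $f\in R^G_{i,nm}$ of degree $2nms$. By lemma \ref{growth}, this component has dimension $O(n^{|J_i|-1})$. By Noether normalization, the algebra is finite over a subalgebra generated by $|J_i|$ linear combinations of its generators.

By lemma \ref{weights}, the module is therefore finitely generated over a polynomial ring which has, for each pair $(i,s)$, exactly $|J_i|$ variables of multidegree $(q^st^{2s}\bt_{J_i})^m$. The Hilbert-Serre theorem shows that its Hilbert series has denominator dividing
$$
\prod_{i=1}^d\prod_{s\in\Sigma_{J_i}}\Big(1-\big(q^st^{2s}\bt_{J_i}\big)^m\Big)^{|J_i|}.
$$
The series for a closed face of $C$ is obtained by setting some of the variables $\bt_{J_i}$ equal to zero. The series for a relatively open face follows by inclusion-exclusion. So they admit the same denominator. Summing over the finitely many open faces which partition $\bz_{\ge0}^d$ gives the theorem.
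\end{proof}

\begin{rem}
For $\gl_2$ the series is $1/(1-t_1)(1-qt^2t_1)$, so the bound is exact. For $\gl_3$ we have $\Sigma_\Delta=\{0,2,3\}$. The formula of \cite{c1} shows that on the ray $n_1=n_2$ all three values give poles, and that the pole for $s=2$ has order $|\Delta|=2$. We do not claim that the denominator in theorem \ref{main2} is minimal in general.
\end{rem}

\begin{rem}
Two cases are not covered. In bad characteristic the proof of lemma \ref{optimal} breaks down, and the root valuations need not be described by a tuple $\bn$. For non-split elements, the parabolic descent would have to be replaced by a descent to twisted Levi subgroups, which we have not carried out.
\end{rem}

\end{document}
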